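\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand\cee{\mathfrak c}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\Pw{\mathcal P}
\newcommand\rs{\mathord{\restriction}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sk}{Sk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\title{Large separable pseudoradial spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudoradial, separable, square principle}
\subjclass{54A25, 54A35}

\begin{document}

\begin{abstract}
We study how large a \emph{separable pseudoradial} (SP) space can be.
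Dow and Juh\'asz constructed a 0-dimensional SP space of cardinality
greater than $\cee$ assuming $\cee\le\aleph_2$, and asked for a regular,
or at least Hausdorff, example in ZFC. We do not settle the regular case
in ZFC, but we show that a negative answer would require large
cardinals. Our results are the following.
\begin{itemize}
\item In ZFC there is a Hausdorff SP space of cardinality $2^\cee$.
\item It is consistent with $\cee=\aleph_2$ that no regular SP space has
cardinality $2^\cee$.
\item If $\cee\le\aleph_{\omega_1}$, then some 0-dimensional SP space has
more than $\cee$ points.
\item The same holds, whatever the value of $\cee$, if there is no inner
model with a measurable cardinal.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

A subset of a space is radially closed if it contains the limit of every
convergent well-ordered sequence of its points. The space is
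pseudoradial if all such subsets are closed. All our spaces are
Hausdorff, so a separable space has at most $2^\cee$ points, and at most
$\cee$ points if it is sequential. As in \cite{DJ}, SP stands for
separable pseudoradial, and a space with more than $\cee$ points is
called large.

The main theorem of Dow and Juh\'asz \cite[Theorem 4.3]{DJ} gives a
large 0-dimensional SP space when $\cee\le\aleph_2$. They also show that
in suitable Cohen extensions a large regular SP space can be neither
countably tight nor pseudocompact with a dense set of isolated points.
Corral, Dow and Szeptycki \cite{CDS} later treated the parallel problem
for sequential compactness. They found a large separable sequentially
compact space when $2^{\mathfrak p}>\cee$, and observed that the Cohen
model has no regular one. We know of no later progress on the three
questions that close \cite{DJ}: whether large Hausdorff SP spaces exist,
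whether consistently no regular SP space has cardinality $2^\cee$, and
whether large regular SP spaces exist.

We answer the first two affirmatively in Sections 2 and 3. The
introduction of \cite{DJ} announces cardinality $2^\cee$ under
$\cee\le\aleph_2$, while the theorem proved there asserts only largeness.
Theorem \ref{neg} shows that the stronger form can fail. Towards the
third question, Section 4 weakens the hypothesis $\cee\le\aleph_2$ to
$\cee\le\aleph_{\omega_1}$. Our main result, Theorem \ref{main}, needs no
bound on $\cee$. It uses instead two principles about singular cardinals
whose failure has large cardinal strength.

Three ideas come from \cite{DJ}: points are built from chains in a tree
with $\cee$ nodes, finite sets are made limits of sequences from a
countable set, and limit points are reflected by elementary submodels.
The forcing in Section 3 is modelled on one that Mitchell \cite{Mi} used
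to bound the number of branches of a tree. Proposition \ref{matrix} is a
variant of the standard construction of Jensen matrices \cite{FM,FS}.
Proposition \ref{dcc} was suggested by the infinitary J\'onsson algebras
of \cite{GP}, and Proposition \ref{dich} by the comparison of
characteristic functions of models in pcf theory \cite{Sh}.

Throughout, $\kappa$ is the least cardinal with $2^\kappa>\cee$. It is
regular and uncountable, $\kappa\le\cee$, and $2^{<\kappa}=\cee$. Thus
\[
 T=\kappa\cup\bigcup\{2^{\alpha+1}:\alpha<\kappa\}
\]
has cardinality $\cee$. The elements of $T\setminus\kappa$ are called
nodes. We identify $\Pw(T)$ with the product $2^T$ and put
$\Sigma=[T]^{\le\omega}$, a Fr\'echet--Urysohn subspace. Sets $y,z$
\emph{agree on} $a$ if $y\cap a=z\cap a$. For $Y\subseteq\Pw(T)$ let
$Y_{\le\nu}=\{y\in Y:|y|\le\nu\}$. Sequences have regular length,
subsequences are cofinal, and ``almost all'' means all but boundedly
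many. A \emph{model} is an elementary submodel of a sufficiently large
$H(\theta)$ that contains the objects under discussion. If $N$ is a model
and $\mu\in N$ is an infinite cardinal, then
\[
 N[\mu]=\bigcup\{B\in N:|B|\le\mu\}
\]
is a model that includes $N\cup\mu$.

\section{A Hausdorff example}

We first attach a countable set to a family of subsets of $T$. Fix
distinct $c_p\in2^\omega$ for $p\in T$, and let
$D=\{(n,s):n\in\omega,\ s\subseteq2^n\}$. For $d=(n,s)\in D$ and finite
$F\subseteq T$, put
\[
 \hat d=\{p\in T:c_p\rs n\in s\},\qquad d_n(F)=(n,\{c_p\rs n:p\in F\}).
\]
Then $\widehat{d_n(F)}$ converges pointwise to $F$.

Let $[T]^{<\omega}\subseteq\C\subseteq\Pw(T)$, and let $\C$ carry a
topology that refines the product topology. Let $D(\C)$ be the disjoint
union $D\cup\C$. Declare $U\subseteq D(\C)$ open if $U\cap\C$ is open in
$\C$ and, for each finite $F\in U\cap\C$, almost all $d_n(F)$ lie in $U$.
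For clopen $O\subseteq2^T$ put $O^+=(O\cap\C)\cup\{d\in D:\hat d\in O\}$.

\begin{proposition}\label{attach}
The space $D(\C)$ is Hausdorff, and $O^+\cap U$ is clopen whenever
$U\supseteq O\cap\C$ is open. So $D(\C)$ is 0-dimensional if $\C$ has the
product topology. If $\C$ is pseudoradial and $[T]^{<\omega}$ is dense in
it, then $D(\C)$ is pseudoradial and $D$ is a dense set of isolated
points.
\end{proposition}

\begin{proof}
The singletons of $D$ and the sets $O^+$ are clopen, and they separate
points. The set $O^+\setminus U$ lies in $D$, so it is open, and
$O^+\cap U$ is clopen. Now let $\C$ be as in the last sentence. If $Y$ is
radially closed, then $Y\cap\C$ is closed, and $F\in Y$ whenever
infinitely many $d_n(F)$ are in $Y$. Hence $Y$ is closed. The closure of
$D$ contains the finite sets, so it is $D(\C)$.
\end{proof}

\begin{theorem}
There is a Hausdorff SP space of cardinality $2^\cee$.
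\end{theorem}

\begin{proof}
The radially closed subsets of $2^T$ are the closed sets of a finer
topology on $\C=\Pw(T)$. Pointwise convergent sequences still converge in
this topology, so it is pseudoradial. Every infinite set is the union of
an increasing sequence of sets of smaller cardinality. By induction on
cardinality, $[T]^{<\omega}$ is therefore dense. Now $D(\C)$ is the
example.
\end{proof}

\section{Consistency of no regular examples of size $2^\cee$}

A regular separable space has weight at most $\cee$, so the next theorem
answers \cite[Question 3]{DJ}.

\begin{theorem}\label{neg}
Assume GCH and let $\lambda=\aleph_{\omega_2}$. In the extension by
$\Fn(\omega_2,2)\times\Fn(\lambda,2,\omega_1)$ we have $\cee=\aleph_2$
and $2^{\aleph_1}=\lambda<2^\cee$, and every regular pseudoradial space
of weight at most $\cee$ has at most $\lambda$ points.
\end{theorem}

\begin{proof}
Regard the forcing as the set $\mathbb Q$ of countable partial functions
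$q$ from $\lambda$ to $2$ with $\dom q\cap\omega_2$ finite. Write
$\mathbb Q_E$ and $G_E$ for the restrictions of $\mathbb Q$ and of the
generic filter to a ground model set $E\subseteq\lambda$. We use the
following standard facts \cite{Ku}. The forcing is homogeneous and
$\aleph_2$-cc, preserves cardinals, and yields the stated arithmetic. All
$\omega$-sequences of ordinals in $V[G]$ lie in the Cohen extension
$V[G_{\omega_2}]$. Each $\omega_1$-sequence of ordinals lies in some
$V[G_E]$ with $|E|\le\aleph_1$. If $|E|\le\aleph_3$, then
$2^{\aleph_2}=\aleph_3$ in $V[G_E]$.

Suppose it is forced that $\{U_\alpha:\alpha<\omega_2\}$ is a base for a
regular pseudoradial space whose underlying set includes $\lambda^+$.
Write $\alpha\lhd\beta$ for $\overline{U_\alpha}\subseteq U_\beta$. Say
that $E$ \emph{splits} $x<\lambda^+$ if there are $\alpha,\beta$ and
conditions $q^0,q^1$ such that
\[
 q^0\rs E=q^1\rs E,\qquad
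 q^0\Vdash(x\in U_\alpha\text{ and }\alpha\lhd\beta),\qquad
 q^1\Vdash x\notin U_\beta .
\]

\begin{claim}\label{split}
If $|E^*|\le\aleph_3$, then all but $\lambda$ many $x<\lambda^+$ are
split by $E^*\cup E$ for every $E\in[\lambda]^{\le\aleph_1}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that a set $E'$ does not split $x$. Then $x\in U_\beta$ holds in
$V[G]$ if and only if there are $\alpha$ and $q$ such that $q\rs E'\in G$
and $q$ forces $x\in U_\alpha$ and $\alpha\lhd\beta$. One direction is
regularity. For the other, if $q'\in G$ forced $x\notin U_\beta$, then
$q\cup(q'\rs E')$ and $q'\cup(q\rs E')$ would witness splitting. Hence
$\{\beta:x\in U_\beta\}\in V[G_{E'}]$. This set determines $x$, so each
$E^*\cup E$ fails to split at most $\aleph_3$ points. There are
$\lambda^{\aleph_1}=\lambda$ choices of $E$.
\end{proof}

\begin{claim}
In $V$ there are a set $I_0$ of size $\aleph_4$, distinct points $x_i$,
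ordinals $\alpha_\delta,\beta_\delta$, and conditions
$r_\delta,p_i,s^0_{i,\delta},s^1_{i,\delta}$, for $i\in I_0$ and
$\delta<\omega_2$, such that:
\begin{enumerate}
\item the sets $\dom p_i$ and
$K_{i,\delta}=\dom s^0_{i,\delta}\cup\dom s^1_{i,\delta}$ are pairwise
disjoint, and miss $\omega_2$ and every $\dom r_\epsilon$;
\item $r_\delta\cup p_i\cup s^0_{i,\delta}$ forces
$x_i\in U_{\alpha_\delta}$ and $\alpha_\delta\lhd\beta_\delta$;
\item $r_\delta\cup p_i\cup s^1_{i,\delta}$ forces
$x_i\notin U_{\beta_\delta}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Proceed by recursion on $i<\omega_4$. Let $E_i$ be the union of
$\omega_2$ and the domains of all conditions chosen before stage $i$.
Choose a new $x_i$ by Claim \ref{split} for $E^*=E_i$. By recursion on
$\delta<\omega_2$, choose
$q^0_{i,\delta},q^1_{i,\delta},\alpha_{i,\delta},\beta_{i,\delta}$
witnessing that $x_i$ is split by
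\[
 E_{i,\delta}=E_i\cup\bigcup\{\dom q^e_{i,\epsilon}:e<2,\ \epsilon<\delta\}.
\]
Press down on the $\delta$ of cofinality $\omega_1$ and use CH. For
$\aleph_2$ many $\delta$, the restriction of $q^e_{i,\delta}$ to
$E_{i,\delta}\setminus E_i$ is then a fixed $p_i$. Keep these $\delta$
and reindex. Let $r_{i,\delta}$ and $s^e_{i,\delta}$ be the restrictions
of $q^e_{i,\delta}$ to $E_i$ and to $\lambda\setminus E_{i,\delta}$.
Finally press down on the $i$ of cofinality $\omega_3$. As
$\aleph_3^{\aleph_2}=\aleph_3$, the sequence
$\langle r_{i,\delta},\alpha_{i,\delta},\beta_{i,\delta}:
\delta<\omega_2\rangle$ is the same for $\aleph_4$ many $i$.
\end{proof}

By the chain condition we may choose $G$ so that
$\Delta=\{\delta:r_\delta\in G\}$ has size $\aleph_2$. By genericity
$I=\{i\in I_0:p_i\in G\}$ has size $\aleph_4$. Let $K$ be the union of
all the $K_{i,\delta}$. Both $\Delta$ and $I$ belong to
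$W=V[G_{\lambda\setminus K}]$.

Suppose that $J\subseteq I$ has regular size $\mu$ and that a one-to-one
enumeration of $\{x_i:i\in J\}$ in type $\mu$ converges. For
$\delta\in\Delta$, the limit lies in $U_{\beta_\delta}$ or outside
$\overline{U_{\alpha_\delta}}$. So there is $e(\delta)<2$ with
\begin{equation}\tag{$\dagger$}
 |\{i\in J:s^{e(\delta)}_{i,\delta}\in G\}|<\mu .
\end{equation}

Suppose $\mu=\omega$. The ground model reals form a splitting family in a
Cohen extension. So there are disjoint countable $J^0,J^1\subseteq I_0$
in $V$, each meeting $J$ in an infinite set. The conditions
$\bigcup\{s^e_{i,\delta}:e<2,\ i\in J^e\}$, for $\delta\in\Delta$, have
pairwise disjoint domains in $K$. By genericity over $W$, one of them is
in $G$, contrary to $(\dagger)$.

Suppose $\mu=\omega_1$. Take $E\subseteq K$ of size at most $\aleph_1$
with $J\in W[G_E]$, and $\delta\in\Delta$ such that every $K_{i,\delta}$
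misses $E$. Genericity over $W[G_E]$ contradicts $(\dagger)$.

Suppose $\mu\ge\omega_2$. Let $\Delta_0$ consist of the first $\omega_1$
elements of $\Delta$, and take such an $E$ with
$e\rs\Delta_0\in W[G_E]$. By $(\dagger)$ there is $i\in J$ such that, for
all $\delta\in\Delta_0$, we have $s^{e(\delta)}_{i,\delta}\notin G$ and
$K_{i,\delta}\cap E=\emptyset$. This again contradicts genericity.

Thus every subset of $\{x_i:i\in I\}$ is radially closed, hence closed.
A space of weight at most $\aleph_2$ has no discrete subspace of size
$\aleph_4$, so we have a contradiction.
\end{proof}

In this model $\kappa=\aleph_1$. So the cardinality $2^\kappa$ obtained
in the next two sections cannot in general be increased.

\section{Examples in models of $\cee\le\aleph_{\omega_1}$}

Fix a well-ordering of $H(\kappa^+)$. Let $\Sk(A)$ be the Skolem hull of
$A$ in $H(\kappa^+)$ with this well-ordering, and put
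$h(A)=\Sk(A)\cap\kappa$. For $B\subseteq\kappa$, let $f_B:|B|\to B$ be
the least bijection. If $x=h(x)$, $B\in\Sk(x)$ and $|B|\subseteq x$, then
$f_B$ shows that $B\subseteq x$.

For $x\subseteq\kappa$ and $t\in2^{\le\kappa}$ put
\[
 x^t=x\cup\{t\rs(\alpha+1):\alpha\in x\cap\dom t\}\subseteq T .
\]
Define $\ell:T\to\kappa$ by $\ell(\alpha)=\alpha$, and $\ell(s)=\alpha$
for $s\in2^{\alpha+1}$. If $x^t$ belongs to a model $N$, we may take
$t\in N$, and then $x^t\cap N=(x\cap N)^t$. The sets $x^t$ with
$x=\kappa$ will supply our $2^\kappa$ points. The next proposition shows
that the nodes do not obstruct convergence.

\begin{proposition}\label{tree}
Let $z=x^t$ and $y_\xi=x_\xi^{t_\xi}$, for $\xi<\rho$, belong to a model
$N$. Suppose that $y_\xi$ converges to $z$ at each coordinate in
$N\cap T$, and that $x_\xi$ converges pointwise to some $u\subseteq x$.
Then a subsequence of $\langle y_\xi\rangle$ converges pointwise to a set
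$u^{t'}$ with $t'\subseteq t$, and $z\cap N\subseteq u^{t'}\subseteq z$.
\end{proposition}

\begin{proof}
Let $t\rs\beta_\xi$ be the longest common initial segment of $t$ and
$t_\xi$. Pass to a subsequence on which $\beta_\xi$ is nondecreasing, and
put $t'=t\rs\sup\beta_\xi$. Then $y_\xi\cap z$ converges to $u^{t'}$.

Suppose that some $s\notin z$ lies in unboundedly many $y_\xi$, and fix
one such $\xi$. Then $s$ is a node and $\ell(s)\in x$. Let $\alpha$ be
least in $x\cap\dom t_\xi$ with $s'=t_\xi\rs(\alpha+1)\notin z$. Then
$s'\subseteq s$ and $s'\in N$. Since $\alpha$ lies in almost all
$x_\eta$, the node $s'$ lies in unboundedly many $y_\eta$. This
contradicts convergence at $s'$.
\end{proof}

\begin{theorem}\label{small}
If $\kappa<\aleph_{\omega_1}$, and in particular if
$\cee\le\aleph_{\omega_1}$, then there is a 0-dimensional pseudoradial
space of cardinality $2^\kappa$ with a countable dense set of isolated
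points.
\end{theorem}

\begin{proof}
There are only countably many cardinals below $\kappa$. Let $\F$ consist
of the sets $x=h(x)$ that contain all of them, and also contain each of
their own limit points below $\kappa$ of uncountable cofinality. This
family is closed under intersections. For a countable model $N$ and
infinite $\mu<\kappa$, the set $\kappa\cap N[\mu]$ is a countable union
of closed subsets of $\kappa$, so it belongs to $\F$.

\begin{claim}\label{fgen}
If $x\in\F$ is cofinal in a successor cardinal $\mu\le\kappa$, then
$\mu\subseteq x$. Moreover $x=h(|x|\cup a)$ for some countable $a$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\nu$ be the largest cardinal with $\nu\subseteq x$, and suppose that
$\nu<\mu$. Then $x\cap\nu^+$ is an ordinal below $\nu^+$, so $\nu^+<\mu$.
Hence $x$ has a limit point $\gamma\in x$ of cofinality $\nu^+$. The
least increasing cofinal map from $\nu^+$ to $\gamma$ shows that $x$ is
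cofinal in $\nu^+$, a contradiction.

So for each successor cardinal $\mu\in(\nu,\kappa]$, the ordinal
$\sup(x\cap\mu)$ is below $\mu$ and outside $x$. It therefore has
countable cofinality. Choose a countable $a\subseteq x$ cofinal in all
these ordinals. Using the maps $f_\gamma$ for $\gamma\in a$, induction on
the cardinal $\mu$ gives $x\cap\mu\subseteq h(\nu\cup a)$. Thus
$x=h(\nu\cup a)$ and $|x|=\nu$.
\end{proof}

Give $\C=\Sigma\cup\{x^t:x\in\F,\ t\in2^{\le\kappa}\}$ the product
topology. By Proposition \ref{attach} it suffices to show that $\C$ is
pseudoradial. Suppose that $Y$ is radially closed and that
$z\in\overline Y\setminus Y$ has the least possible cardinality. The
uncountable points include $\omega_1$, so $\Sigma$ is an open
Fr\'echet--Urysohn subspace. Hence $z=x^t$ is uncountable.

Suppose first that $z\in\overline{Y_{\le\nu}}$ for an infinite $\nu<|z|$.
Let $M=N[\mu]$, where $N$ is a countable model and $\nu\le\mu<|z|$. The
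members of $Y_{\le\nu}\cap M$ are subsets of $M$, so by elementarity
$z\cap M$ is in their closure. By minimality $z\cap M\in Y$. Thus every
subset of $z$ of size less than $|z|$ lies in a member of $Y$ that is
also such a subset. So $z$ is the union of a chain in $Y$, and $z\in Y$.

Suppose now that there is no such $\nu$. Take a countable model $N$ and
uncountable $y_n=x_n^{t_n}\in Y\cap N$ converging to $z$ at each
coordinate in $N$. For each cardinal $\nu<|z|$, almost all $y_n$ have
size greater than $\nu$. So $\liminf x_n$ includes $|x|\cup(x\cap N)$.
By Claim \ref{fgen} it includes $x$.

Assume that $\limsup x_n\setminus x$ has a least element $p$. Then
$p\notin N$. The least ordinal $q\in N$ above $p$ has uncountable
cofinality, and each $x_n$ that contains $p$ is cofinal in $q$. If $q$ is
a cardinal, then it is a successor cardinal, so $q\subseteq x_n$ for
these $n$. Then $q\cap N\subseteq x$, and by elementarity $q\subseteq x$.
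If $q$ is not a cardinal, then $q\in x_n$ for these $n$, so $q\in x$.
Also $f_q^{-1}(p)<|q|<p$ and $f_q^{-1}(p)\in\limsup x_n$, so
$f_q^{-1}(p)\in x$. In both cases $p\in x$, a contradiction.

Thus $x_n$ converges to $x$. By Proposition \ref{tree}, $Y$ contains a
set $x^{t'}\supseteq z\cap N$ with $t'\subseteq t$. As $N$ varies, these
sets form a chain with union $z$. Again $z\in Y$.
\end{proof}

\section{Examples with no bound on $\cee$}

Let $\Lambda$ be the set of uncountable cardinals below $\kappa$ of
countable cofinality. In this section we assume:
\begin{enumerate}[(H1)]
\item $\cf([\lambda]^{\le\nu},\subseteq)\le\lambda^+$ for all infinite
cardinals $\nu<\lambda<\kappa$;
\item $\square_\lambda$ holds for every $\lambda\in\Lambda$.
\end{enumerate}
By (H1), $\cf([\mu]^{\le\nu},\subseteq)\le\mu$ whenever $\mu\le\kappa$
and $\nu<\cf\mu$.

The proof of Theorem \ref{small} depended on there being no singular
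cardinal of uncountable cofinality below $\kappa$. We now replace $\F$ by
a family suited to sequences of uncountable length, and use essentially
the $G_\delta$-topology. Convergent $\omega$-sequences are kept only at
points whose size is in $\Lambda$.

For regular uncountable $\rho$, a \emph{$\rho$-chain} is a continuous
increasing sequence $\langle N_\xi:\xi<\rho\rangle$ of models with
$|N_\xi|<\rho$ and $\xi,N_\xi\in N_{\xi+1}$.

\subsection{Complete sets}

\begin{proposition}\label{matrix}
Let $\lambda\in\Lambda$. There are uncountable regular cardinals
$\lambda_n$ increasing to $\lambda$, and sets $S_{\alpha,n}$ of size
$\lambda_n$ with $\lambda_n\subseteq S_{\alpha,n}\subseteq\lambda$, for
$\alpha<\lambda^+$ and $n\in\omega$, such that:
\begin{enumerate}[\upshape(S1)]
\item $S_{\alpha,n}\subseteq S_{\alpha,n+1}$, and if $\alpha<\beta$ then
$S_{\alpha,n}\subseteq S_{\beta,n}$ for almost all $n$;
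\item if $B_n\in[\lambda]^{\le\lambda_n}$ for all $n$, then for some
$\alpha$ we have $B_n\subseteq S_{\alpha,n}$ for all $n$;
\item if $\cf\delta>\omega$, then there is a club $C\subseteq\delta$ such
that, for almost all $n$, the sequence
$\langle S_{\alpha,n}:\alpha\in C\rangle$ is $\subseteq$-increasing with
union $S_{\delta,n}$;
\item if $|B|+\aleph_0<\cf\delta$, then for some $\alpha<\delta$ the sets
$S_{\alpha,n}$ and $S_{\delta,n}$ agree on $B$ for almost all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose any such $\lambda_n$. By (H1), each $[\lambda]^{\le\lambda_n}$ and
also $[\lambda^+]^{\le\omega}$ have cofinality at most $\lambda^+$. So
$\prod_n[\lambda]^{\le\lambda_n}$ has a cofinal family of increasing
sequences $\langle B^\alpha_n:n\in\omega\rangle$, $\alpha<\lambda^+$. Let
$\langle C_\alpha\rangle$ be a $\square_\lambda$-sequence. As $\lambda$
is singular, we may assume that all $C_\alpha$ have order type less than
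$\lambda$. Put $S_{0,n}=\lambda_n$ and
$S_{\alpha+1,n}=S_{\alpha,n}\cup B^\alpha_n$. For limit $\alpha$ put
$S_{\alpha,n}=\bigcup_{\beta\in C_\alpha}S_{\beta,n}$ if
$|C_\alpha|\le\lambda_n$, and $S_{\alpha,n}=\lambda_n$ otherwise. Then
(S1) follows by induction and (S2) is clear. The limit points of
$C_\delta$ witness (S3), and (S4) follows from (S3).
\end{proof}

For each $\lambda\in\Lambda$ we use the least such system. For countable
$a\subseteq\lambda$, let $r_\lambda(a)$ be the least $\alpha$ such that
$a\subseteq S_{\alpha,n}$ for some $n$. By (S1), every larger $\alpha$
has this property too. Finite changes to $a$ do not alter $r_\lambda(a)$.

\begin{definition}
An uncountable set $x\subseteq\kappa$ is \emph{complete} if
\begin{enumerate}
\item $|x|\subseteq x=h(x)$;
\item $\sup a\in x$ for every countable $a\subseteq x$;
\item $r_\lambda(a)\in x$ whenever $\lambda\in\Lambda\cap x$,
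$\lambda\ne|x|$, and $a\subseteq x\cap\lambda$ is countable.
\end{enumerate}
A complete $x$ of size $\lambda\in\Lambda$ is \emph{layered} if the
ordinal $\delta(x)=x\cap\lambda^+$ has cofinality $\omega_1$ and $x$ is
the increasing union of complete sets $x(n)$ of size $\lambda_n$, its
\emph{layers}, with $x(n)\cap\lambda=S_{\delta(x),n}$ for almost all $n$.
\end{definition}

For $\lambda<|x|$, clause (3) follows from (1), since
$\lambda^+\subseteq x$.

\begin{proposition}\label{cover}
Let $x$ be uncountable with $|x|\subseteq x=h(x)$. Then $x$ is complete
if and only if each countable $a\subseteq x$ is included in a set
$B\subseteq\kappa$ with $B\in\Sk(x)$ and $|B|\le|x|$. If $x$ is complete
and $|x|\notin\Lambda$, then $B$ can be taken countable.
\end{proposition}

\begin{proof}
Let $x$ be complete. Choose $B\in\Sk(x)$ with
$a\subseteq B\subseteq\kappa$ of least size $\mu$, and suppose that $\mu$
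is uncountable. The set $b=f_B^{-1}[a]\subseteq x$ is cofinal in $\mu$,
since otherwise $f_B[\sup b+1]$ would be a smaller choice. So
$\mu\in\Lambda$. If $\mu\ne|x|$, then some $f_B[S_{r_\mu(b),n}]$ would be
a smaller choice. Hence $\mu=|x|\in\Lambda$.

Conversely, suppose that the sets $B$ exist. The closure of $B$ in
$\kappa$ is in $\Sk(x)$ and has size at most $|x|$, so it is included in
$x$. This gives (2). For (3), let $\lambda>|x|$ and
$R=\{r_\lambda(b):b\in[B\cap\lambda]^{\le\omega}\}\in\Sk(x)$. It suffices
to see that $|R|\le|x|$. Otherwise let $\delta$ be the supremum of the
first $|x|^+$ elements of $R$, and take $\alpha<\delta$ from (S4). Then
$R\cap(\alpha,\delta)=\emptyset$, which is absurd.
\end{proof}

\begin{proposition}\label{exist}
\begin{enumerate}[\upshape(a)]
\item Let $x$ be layered, and let $u\subseteq x$ be complete with
$|u|=|x|$ and $\delta(u)=\delta(x)$. Then $u$ is layered by the sets
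$u\cap x(n)$.
\item Let $N$ be the union of an $\omega_1$-chain, let $\mu\in N$ be an
uncountable cardinal, and let $x$ be complete with
$\mu<|x|\notin\Lambda$. Then $x\cap N[\mu]$ is complete of size $\mu$. If
$\mu\in\Lambda$, it is layered by the sets $x\cap N[\mu_n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The only point to check is that $u\cap x(n)$ is closed under
$r_\lambda$ for $\lambda=|x|$. This holds because
$x(n)\cap\lambda^+\subseteq u$.

(b) Each countable subset of $N[\mu]$ is included in
$\bigcup\{B\in N_\xi:|B|\le\mu\}$ for some $\xi$, and this is a member of
$N$ of size at most $\mu$. Take the least $\kappa$-sequence that is
cofinal in $[\kappa]^{\le\mu}$. Its terms with index in $N$ then cover
the countable subsets of $\kappa\cap N[\mu]$. By Proposition \ref{cover},
$\kappa\cap N[\mu]$ is complete, and hence so is $x\cap N[\mu]$.

Let $\mu\in\Lambda$. We have $\mu^+\subseteq x$, and
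$\delta=N[\mu]\cap\mu^+=\sup(N\cap\mu^+)$ has cofinality $\omega_1$. The
set $N\cap\delta$ contains a club, so (S3) gives
$S_{\delta,n}\subseteq N[\mu_n]$ for almost all $n$. Suppose that
$p_n\in(\mu\cap N[\mu_n])\setminus S_{\delta,n}$ for infinitely many $n$.
For some $\xi$, each $p_n$ lies in
$B_n=\mu\cap\bigcup\{B\in N_\xi:|B|\le\mu_n\}$. The sequence
$\langle B_n\rangle$ is in $N$, so (S2) holds for it with some
$\alpha<\delta$. This contradicts (S1).
\end{proof}

\begin{proposition}\label{gen}
Let $x$ be complete, and layered if $|x|\in\Lambda$. Let $\mu\in\Lambda$,
$\mu\le|x|$ and $A\in[x]^{\le\mu}$. Then $A\subseteq h(\mu\cup A')$ for
some $A'\in[x]^{<\mu}$.
\end{proposition}

\begin{proof}
First let $|x|=\mu$. If $x$ is the increasing union of sets $A_n$, then
$x=h(\mu\cup A_n)$ for almost all $n$. Otherwise pick
$p_n\in x\setminus h(\mu\cup A_n)$, and cover these points by a set $B$
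as in Proposition \ref{cover}. For some $n$ we have $B\in\Sk(A_n)$, so
$p_n\in B\subseteq h(\mu\cup A_n)$, a contradiction.

If $\mu<|x|\notin\Lambda$, apply the first case to a set $x\cap N[\mu]$
as in Proposition \ref{exist}(b), with $A\in N$.

Finally let $\mu<|x|=\lambda\in\Lambda$. By the first paragraph,
$x=h(\lambda\cup x(n))$ for some $n$ with $\lambda_n>\mu$. So $A$ lies in
$h(A_0\cup A_1)$ for some $A_0\in[x(n)]^{\le\mu}$ and
$A_1\in[\lambda]^{\le\mu}$. The second case applies to $A_0$. For
$k\ge n$ we have $\cf([\lambda_k]^{\le\mu},\subseteq)=\lambda_k$, so
$A_1\cap\lambda_k\subseteq h(\mu\cup e_k)$ for a finite
$e_k\subseteq\lambda$. Add these countably many points.
\end{proof}

\subsection{Convergent sequences of complete sets}

\begin{proposition}\label{dcc}
The intersection of a non-empty family of complete sets equals the
intersection of a finite subfamily. If all the sets are cofinal in a
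limit ordinal $\gamma$, then so is their intersection.
\end{proposition}

\begin{proof}
If the first statement fails, there are complete sets $y_k$ and ordinals
$p_k\notin y_k$, for $k\in\omega$, with $p_j\in y_k$ whenever $j>k$.
Choose such a system with $q=\sup p_k$ least. We may assume that the
$p_k$ increase. Then $q>\omega_1$, and $q\in y_k$ for all $k$.

If $q$ is not a cardinal, put $B=q$. Otherwise $q\in\Lambda$, and
$|y_k|\ne q$ because $p_k\notin y_k$. So
$\alpha=r_q(\{p_j:j\in\omega\})$ lies in every $y_k$, and we let $B$ be a
set $S_{\alpha,n}$ that contains all $p_j$. In both cases $|B|<q$ and
$B\in\Sk(y_k)$ for all $k$. The ordinals $f_B^{-1}(p_k)$ now contradict
the choice of $q$.

For the second statement, if $\cf\gamma=\omega$, then all the sets
contain $\gamma$ and include its least cofinal $\omega$-sequence. If
$\cf\gamma>\omega$, we are intersecting finitely many $\omega$-closed
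cofinal subsets of $\gamma$.
\end{proof}

Let $y,z\subseteq\kappa$. An open interval of ordinals is
\emph{$(y,z)$-full} if $\sup(z\cap\mu)\le\sup(y\cap\mu)$ for every
infinite regular $\mu\in y\cap z$ in it. It is \emph{$(y,z)$-thin} if for
every $q$ in it there is $B\in\Sk(z)$ with $y\cap q\subseteq B$ and
$|B|<q$.

\begin{proposition}\label{dich}
Let $y$ and $z$ be finite intersections of complete sets, and let $L$ be
the set of members of $\Lambda$ that are sizes of those complete sets. If
$0<\beta\le\kappa$ and $\beta\notin L$, then for some $\alpha<\beta$ the
interval $(\alpha,\beta)$ is $(y,z)$-full or $(y,z)$-thin.
\end{proposition}

\begin{proof}
Otherwise choose $\mu_0<q_0<\mu_1<q_1<\dots<\beta$ above $L\cap\beta$,
where the $\mu_k$ violate fullness and the $q_k$ violate thinness. Their
supremum $\lambda$ lies in $(\Lambda\cap y\cap z)\setminus L$, so $y$ and
$z$ are closed under $r_\lambda$. Pick $p_k\in z\cap\mu_k$ above
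$y\cap\mu_k$, and put $\alpha=r_\lambda(\{p_k:k\in\omega\})\in z$.

Suppose that $\alpha\le\alpha'\in y\cap\lambda^+$. Some $S_{\alpha',n}$
contains all $p_k$. For large $k$, the ordinal
$\sup(S_{\alpha',n}\cap\mu_k)$ is then in $y\cap[p_k,\mu_k)$, which is
impossible. So $y\cap\lambda^+\subseteq\alpha$.

It follows that $y\cap\lambda\subseteq S_{\alpha,n}$ for some $n$.
Otherwise, choosing a point from each
$(y\cap\lambda)\setminus S_{\alpha,n}$ gives a countable $b\subseteq y$
with $r_\lambda(b)>\alpha$. But $S_{\alpha,n}\in\Sk(z)$ has size less
than $q_k$ for large $k$, contrary to the choice of $q_k$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{conv}
Let $\langle N_\xi:\xi<\rho\rangle$ be a $\rho$-chain and let $z\in N_0$
be complete, with $\rho\le|z|$. Let $y_\xi\in N_{\xi+1}$ be complete sets
that agree with $z$ on $N_\xi$. Assume that $|y_\xi|\le|z|$, with
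equality if $|z|\in\Lambda$. Then there is an unbounded $S\subseteq\rho$
such that $\langle y_\xi:\xi\in S\rangle$ has nondecreasing sizes and
converges pointwise to a complete set $x\subseteq z$ of size
$\max(\rho,\sup_{\xi\in S}|y_\xi|)$.
\end{proposition}

\begin{proof}
Let $N=\bigcup_\xi N_\xi$. The letters $S,S'$ denote unbounded subsets of
$\rho$. Put
\[
 u(S)=\bigcap_{\xi\in S}y_\xi,\qquad
 x(S)=\bigcup_{\eta<\rho}u(S\setminus\eta).
\]
Then $z\cap N\subseteq x(S)=h(x(S))$. By Proposition \ref{dcc},
$u(S)\in N$. Since $u(S)\cap N\subseteq z$, elementarity gives
$u(S)\subseteq z$. So no point outside $z$ lies in unboundedly many
$y_\xi$. The set $y_\xi\cap z$ is complete of size $|y_\xi|$, so we may
assume that $y_\xi\subseteq z$. For convergence we need an $S$ with
$x(S')=x(S)$ for all $S'\subseteq S$.

For $\mu\le\kappa$, call $S$ \emph{$\mu$-stable} if for each
$S'\subseteq S$ there is $\eta<\rho$ with
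$\sup(u(S')\cap\mu)\le\sup(u(S\setminus\eta)\cap\mu)$. This property
passes to unbounded subsets.

\begin{claim}\label{stable}
Every unbounded subset of $\rho$ has a $\mu$-stable subset.
\end{claim}

\begin{proof}[Proof of Claim]
Put $g(S)=\sup(u(S)\cap\mu)$. Inside the given set choose $S$ for which
$\gamma=\sup\{g(S'):S'\subseteq S\}$ is least. If $g(S')=\gamma$ for some
$S'\subseteq S$, then $S'$ is $\mu$-stable. Assume that there is no such
$S'$. Then $\gamma$ is a limit ordinal, and $\cf\gamma\le|N|=\rho$. By
minimality, for each $\beta<\gamma$ and each $S'\subseteq S$, some
element of $(\beta,\gamma)$ lies in $y_\xi$ for unboundedly many
$\xi\in S'$.

In particular $y_\xi$ meets $(\beta,\gamma)$ for almost all $\xi\in S$.
If $\cf\gamma<\rho$, then almost all these $y_\xi$ are cofinal in
$\gamma$. Proposition \ref{dcc} then gives $g(S\setminus\eta)=\gamma$ for
some $\eta$, contrary to our assumption. So $\cf\gamma=\rho$.

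For each $\beta<\gamma$ there is now $\beta'<\gamma$ such that $y_\xi$
meets $(\beta,\beta')$ for almost all $\xi\in S$. Otherwise a
diagonalization of length $\rho$ would give an $S'$ violating the last
sentence of the first paragraph. Iterate $\beta\mapsto\beta'$ for
$\omega$ steps. The supremum is below $\gamma$ and is a limit point of
$y_\xi$ for almost all $\xi\in S$, so it belongs to $x(S)$. Thus $x(S)$
is cofinal in $\gamma$, and $S$ is $\mu$-stable.
\end{proof}

For $\beta\le\kappa$ let $\beta^*$ be the least ordinal in $N$ that is at
least $\beta$. If $\beta^*>\beta$, then $\cf\beta^*>\omega$.

For each $\xi$ there is a finite set $F_\xi\in N$ with
$\{0,\kappa\}\subseteq F_\xi\subseteq\kappa+1$ such that each interval
between consecutive elements of $F_\xi$ is $(y_\xi,z)$-full or
$(y_\xi,z)$-thin. To find it, descend from $\kappa$ using Proposition
\ref{dich}. At a point $\beta\in L$ we have $\beta\subseteq y_\xi$, so
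$(0,\beta)$ is full.

Let $F'_\xi$ be obtained by replacing each $\beta\in F_\xi$ by the least
ordinal in $N_\xi\setminus\beta$. The ordinals of $N_\xi$ between two
consecutive elements of $F'_\xi$ lie in a single interval of $F_\xi$. By
pressing down, there is $S$ on which $F'_\xi$ is a fixed set $F$ and the
types of these intervals are fixed. Thus each $q\in(N\cap\kappa)\setminus
F$ lies in a full interval of $F_\xi$ for almost all $\xi\in S$, or in a
thin one for almost all $\xi\in S$. Note that $\kappa\in F$.

Treat each $q\in F$ in turn, as follows. By Claim \ref{stable}, shrink
$S$ to be $q$-stable. If some regular $\mu<q$ with $\mu^*=q$ lies in
$y_\xi$ for unboundedly many $\xi\in S$, fix one and call it $\mu_q$. Then
shrink $S$ so that $\mu_q\in u(S)$ and $S$ is $\mu_q$-stable.

\begin{claim}
The resulting $S$ satisfies $x(S')=x(S)$ for all $S'\subseteq S$.
\end{claim}

\begin{proof}[Proof of Claim]
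Put $x=x(S)$, and suppose that $p$ is least in $x(S')\setminus x$. Let
$\mu$ be the least element of $x\cup\{\kappa\}$ above $p$. Then $\mu$ is
a limit ordinal, and it is regular. Otherwise $\cf\mu<p$, and we consider
the least cofinal map $f:\cf\mu\to\mu$. The first $i$ with $f(i)\ge p$
lies in $x(S')\cap p\subseteq x$, so $f(i)\in x\cap[p,\mu)$, which is
impossible.

Replace $S'$ by a tail, so that $w=u(S')$ contains $p$, and contains
$\mu$ if $\mu<\kappa$. Then
\begin{equation}\tag{$\ddagger$}
 \sup(x\cap\mu)\le p<\sup(w\cap\mu).
\end{equation}
Put $q=\mu^*$. Every ordinal of $N$ below $q$ is below $\mu$. We
contradict $(\ddagger)$ in each of four cases.

\emph{$q\notin F$, and $q$ lies in thin intervals.} For a large
$\xi\in S'$ there is $B\in\Sk(z)$ with $p\in y_\xi\cap q\subseteq B$ and
$|B|<q$. By elementarity we may take $B\in\Sk(z\cap N)\subseteq N$. Then
$|B|<\mu$ and $B\in\Sk(x)$, so $\sup(B\cap\mu)\in x\cap[p,\mu)$.

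\emph{$q\notin F$, and $q$ lies in full intervals.} For almost all
$\xi\in S$, the cardinal $\mu$ is in $y_\xi$ and in the same interval of
$F_\xi$ as $q$. These $y_\xi$ are cofinal in $\sup(z\cap\mu)$. By
Proposition \ref{dcc} so is $x$, and $w\subseteq z$.

\emph{$q=\mu\in F$.} This contradicts $q$-stability.

\emph{$\mu<q\in F$.} Here $\mu_q$ is defined. By $\mu_q$-stability, choose
$\eta$ so that $v=u(S\setminus\eta)$ contains $\mu$ and
$\sup(w\cap\mu_q)\le\sup(v\cap\mu_q)$. Since $v,w\in N$ and
$\cf q>\omega$, Proposition \ref{dich} gives $\alpha\in N\cap q$ such
that $(\alpha,q)$ is $(v,w)$-full or $(v,w)$-thin. This interval contains
both $\mu$ and $\mu_q$, which lie in $v\cap w$. Thinness at $\mu_q$ would
give $\sup(v\cap\mu_q)<\sup(w\cap\mu_q)$. So the interval is full, and
$\sup(w\cap\mu)\le\sup(v\cap\mu)\le\sup(x\cap\mu)$.
\end{proof}

Shrink $S$ once more to make the sizes nondecreasing. The limit $x$
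includes $\rho$ and each $|y_\xi|$ with $\xi\in S$. So it has the stated
size, and $|x|\subseteq x$. Each countable subset of $x$ is included in
$y_\xi$ for almost all $\xi\in S$, so $x$ is complete.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}. Then there is a 0-dimensional
pseudoradial space of cardinality $2^\kappa>\cee$ with a countable dense
set of isolated points.
\end{theorem}

\begin{proof}
Let $\C\subseteq\Pw(T)$ consist of two kinds of points. The
\emph{ordinary} points are the members of $\Sigma$ and the sets $x^t$
with $x$ complete and $|x|\notin\Lambda$. The \emph{layered} points are
the sets $x^t$ with $x$ layered. As $\kappa$ is complete,
$|\C|=2^\kappa$. For layered $y=x^t$ fix layers of $x$ and put
$y(n)=x(n)^t$. For ordinary $y$ put $y(n)=y$.

Call a countable $a\subseteq T$ \emph{good for} $z\in\C$ if every layered
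$y$ that agrees with $z$ on $a$ has these two properties:
\begin{itemize}
\item for any choice of layers of $y$, the sets $y(n)$ and $z(n)$ agree
on $a$ for almost all $n$;
\item if $z$ is layered, then $|y|=|z|$.
\end{itemize}

\begin{claim}\label{good}
Every countable $a_0\subseteq T$ is included in a set that is good for
$z$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $y(n)=\{p\in y:\ell(p)\in y(n)\}$ for uncountable $y$. So it
suffices to treat $a_0\subseteq\kappa$. If $z$ is countable, add an
element of $\omega_1\setminus z$. No layered point then agrees with $z$.

If $z$ is ordinary and uncountable, Proposition \ref{cover} gives a
finite $e\subseteq z\cap\kappa$ with $a_0\cap z\subseteq h(e)$. Then
$a_0\cup e$ is good.

Let $z=x^t$ be layered, with $\lambda=|x|$ and $\delta=\delta(x)$. Choose
a countable $b\subseteq\lambda$ included in no $S_{\delta,n}$, so that
$r_\lambda(b)>\delta$. Put
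$a_1=a_0\cup b\cup\{\lambda,\delta,r_\lambda(b)\}$. Choose a finite
$e\subseteq x$ and $B\in\Sk(e)$ of size $\lambda$ with
$a_1\cap x\subseteq B\subseteq\kappa$. Take $\alpha<\delta$ from (S4) for
the set $f_B^{-1}[a_1]$. We show that $a=a_1\cup e\cup\{\alpha\}$ is
good.

Let a layered $y$ agree with $z$ on $a$, and put $u=y\cap\kappa$. Then
$u$ is not closed under $r_\lambda$, so $|u|=\lambda$. Also
$\alpha<\delta(u)\le\delta$. By (S1), $S_{\delta(u),n}$ and
$S_{\delta,n}$ agree on $f_B^{-1}[a_1]$ for almost all $n$. For almost
all $n$ we also have $e\cup\{\alpha\}\subseteq u(n)\cap x(n)$, and
\[
 u(n)\cap B=f_B[S_{\delta(u),n}],\qquad x(n)\cap B=f_B[S_{\delta,n}].
\]
So $u(n)$ and $x(n)$ agree on $a$ for almost all $n$.
\end{proof}

For countable $a\subseteq T$ and $P\subseteq\Pw(a)$, put
\[
 [a,P]=\{y\in\C:y(n)\cap a\in P\text{ for almost all }n\}.
\]
These sets are closed under finite intersections. We give $\C$ the
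topology that has them as a base. It refines the product topology. The
sets
\[
 V(z,a,m)=[a,\{z(n)\cap a:n\ge m\}],\qquad a\text{ good for }z,\ m\in\omega,
\]
form a local base at $z$. Each contains $z(m)\cap a$, so $\Sigma$ is
dense.

Each $V(z,a,m)=[a,P]$ is clopen. Indeed, suppose that $y(n)\cap a\in P$
for infinitely many $n$. Either $y(n)\cap a$ is eventually constant, or
$y$ is layered and agrees with $z$ on $a$. In both cases $y\in[a,P]$. So
the complement of $[a,P]$ is $[a,\Pw(a)\setminus P]$.

Say that $Y$ \emph{approximates} $z$ if for each countable $a$ some
member of $Y$ agrees with $z$ on $a$. If a countable union approximates
$z$, then so does one of its terms. We record what the definitions give.
\begin{enumerate}[(i)]
\item If $z$ is ordinary, then $V(z,a,m)$ is the set of points that agree
with $z$ on $a$. So $z\in\overline Y$ exactly when $Y$ approximates $z$.
\item If $z$ is layered, then $V(z,a,m)$ contains all layered points that
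agree with $z$ on $a$. Each of its other points agrees on $a$ with some
$z(n)$, $n\ge m$. Any sequence of layers of $z$ converges to $z$.
\item A sequence of uncountable length that converges pointwise to
$z\in\C$ converges in $\C$, provided that $z$ is ordinary or all the
terms are layered.
\end{enumerate}

\begin{claim}
The space $\C$ is pseudoradial.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $Y$ is radially closed and that $z\in\overline Y\setminus Y$
has the least possible cardinality.

If $z$ is ordinary, put $Z=Y_{\le|z|+\aleph_0}$. All larger points
contain the least ordinal missing from $z$, so $Z$ approximates $z$. If
$z$ is layered, let $Z$ be the set of members of $Y$ of size $|z|$. By
minimality only finitely many $z(n)$ lie in $\overline Y$. By (i), there
are $m$ and a countable set on which no member of $Y$ agrees with any
$z(n)$, $n\ge m$. By (ii) and Claim \ref{good}, $Z$ again approximates
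$z$. We show that $z\in Y$.

\smallskip
\emph{Case 1: $|z|\le\aleph_1$.} Take an $\omega_1$-chain and points
$y_\xi\in Z\cap N_{\xi+1}$ that agree with $z$ on $N_\xi$. These points
and $z$ are subsets of $\bigcup_\xi N_\xi$, so $y_\xi$ converges to $z$.

\smallskip
\emph{Case 2: $|z|>\aleph_1$, and $Z_{\le\nu}$ approximates $z$ for some
infinite $\nu<|z|$.} Then $z$ is ordinary. Take the least such $\nu$. Let
$\mu$ be an uncountable cardinal with $\nu\le\mu<|z|$, let $N$ be the
union of an $\omega_1$-chain with $\mu\in N$, and put $M=N[\mu]$. By
Proposition \ref{exist}(b), $z\cap M\in\C$. We show that
$z\cap M\in\overline Y$. By minimality it is then in $Y$. As in Theorem
\ref{small}, it follows that $z$ is the union of a chain in $Y$ of length
$\cf|z|>\omega$, and so $z\in Y$.

Suppose that $\mu\notin\Lambda$, and let $a$ be countable. The set
$a\cap M$ is included in a member of $N$ of size $\mu$, and hence, by
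(H1), in a countable $a'\in M$. Some $y\in Z_{\le\nu}\cap M$ agrees with
$z$ on $a'$. Since $y\subseteq M$, it agrees with $z\cap M$ on $a$. Now
use (i).

If $\nu<\mu\in\Lambda$, then $z\cap M$ is the limit of the points
$z\cap N[\mu_n]$, and almost all of these are in $\overline Y$.

Suppose that $\nu=\mu\in\Lambda$. Then the members of $Z$ of size exactly
$\mu$ approximate $z$. Let $a$ be countable and put $b=a\cap z\cap M$. By
Proposition \ref{cover}, $\ell[b]\subseteq h(\mu\cup e_0)$ for a finite
$e_0\subseteq z\cap M\cap\kappa$. The supremum of the levels of the nodes
in $b$ belongs to $M$. So there is a countable set $e_1\in M$ of nodes of
$z$ such that each node in $b$ has an extension in $e_1$. Every point of
size $\mu$ that includes $e=e_0\cup e_1$ then includes $b$.

By Propositions \ref{conv} and \ref{tree}, with $\rho=\omega_1$, some
$\omega_1$-sequence of members of $Z$ of size $\mu$ converges pointwise
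to a set between $e$ and $z$. There is such a sequence in $M$, and its
terms are subsets of $M$. Almost all the terms include $e$ and miss
$a\setminus z$, so they agree with $z\cap M$ on $a$. They are layered, so
(ii) gives $z\cap M\in\overline Y$.

\smallskip
\emph{Case 3: neither of the above.} For each infinite cardinal $\nu<|z|$
fix a countable $a_\nu$ such that every member of $Z$ that agrees with
$z$ on $a_\nu$ has size greater than $\nu$. We prove, by induction on
$\mu=|A|+\aleph_1$, that for each $A\subseteq z$ there is $y\in Z$ with
$A\subseteq y\subseteq z$. Taking $A=z$ then finishes the proof.

Suppose that $\rho=\cf\mu>\omega$. Write $A$ as an increasing union of
sets $A_\xi$, $\xi<\rho$, of size less than $\mu$, and take a
$\rho$-chain. Choose $y_\xi\in Z\cap N_{\xi+1}$ that agrees with $z$ on
$N_\xi\cup A_\xi$. For $\mu=\aleph_1$ this is possible because $Z$
approximates $z$. For larger $\mu$, apply the induction hypothesis to
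$A_\xi\cup(z\cap N_\xi)$. By the choice of the sets $a_\nu$, each $y_\xi$
is uncountable, and if $|y_\xi|<|z|$ then all later terms are larger.

By Propositions \ref{conv} and \ref{tree}, a subsequence converges
pointwise to a set $y=u^t$ with $u$ complete and
$A\cup(z\cap\bigcup_\xi N_\xi)\subseteq y\subseteq z$. The size of $y$
equals $|z|$ or has cofinality $\rho$. So $y$ is ordinary if $z$ is. If
$z$ is layered, then $\delta(z\cap\kappa)$ has cofinality $\omega_1$, so
$\delta(u)=\delta(z\cap\kappa)$. Then $y$ is layered by Proposition
\ref{exist}(a). In both cases (iii) gives $y\in Z$.

Suppose that $\mu\in\Lambda$. Apply Proposition \ref{gen} to
$\ell[A]\subseteq z\cap\kappa$ to obtain $A'$. Add to $A'$ all the sets
$z\cap a_{\mu_n}$, and a cofinal subset of the chain $A\setminus\kappa$
of size less than $\mu$. By induction there is $y\in Z$ with
$A'\subseteq y\subseteq z$. It agrees with $z$ on each $a_{\mu_n}$, so
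$\mu\subseteq y$. Hence $\ell[A]\subseteq y$, and so $A\subseteq y$.
\end{proof}

It remains to attach a countable dense set. Let $X_0=D(\Sigma)$, formed
with the \emph{product} topology on $\Sigma$, and let $X$ be the disjoint
union $\C\cup(\omega\times X_0)$. For $U\subseteq X$ put
$U_k=\{v:(k,v)\in U\}$. Declare $U$ open if
\begin{enumerate}
\item $U\cap\C$ is open in $\C$;
\item each $U_k$ is open in $X_0$;
\item each $u\in U\cap\Sigma$ belongs to $U_k$ for almost all $k$.
\end{enumerate}
This is a $T_1$ topology. The subspace $\C$ is closed and keeps its
topology, each $\{k\}\times X_0$ is a clopen copy of $X_0$, and $(k,u)$
converges to $u$ for $u\in\Sigma$. So $\omega\times D$ is a dense set of
isolated points. The complement of a radially closed set satisfies
(1)--(3), so $X$ is pseudoradial. The next claim completes the proof.

\begin{claim}
The space $X$ is 0-dimensional.
\end{claim}

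\begin{proof}[Proof of Claim]
By Proposition \ref{attach} we need only consider $z\in\C$. Let $U$ be an
open set containing $z$, and choose $a_0$ and $m$ with
$V(z,a_0,m)\subseteq U$.

Fix $n\ge m$ and a countable model $N$ containing $U$ and $z(n)$. Then
$z(n)\cap N\in U$ by (i), so $z(n)\cap N\in U_k$ for almost all $k$. For
these $k$, the point $z(n)$ is not in the closure of $\Sigma\setminus U_k$
in $2^T$, since otherwise $z(n)\cap N$ would be too, by elementarity. So
there are clopen sets $O_{n,k}\subseteq2^T$ with
$O_{n,k}\cap\Sigma\subseteq U_k$ for all $k$, and $z(n)\in O_{n,k}$ for
almost all $k$.

Choose $a\supseteq a_0$ that is good for $z$ and contains the coordinates
on which the sets $O_{n,k}$ depend. Put $P=\{z(n)\cap a:n\ge m\}$ and
$V=[a,P]\subseteq U$. In the compact metrizable space $2^a$, the set $P$
is a closed set with at most one point removed. So there are clopen sets
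$Q_k\subseteq2^a$ whose characteristic functions converge pointwise to
that of $P$. Put
\[
 O_k=\{y\subseteq T:y\cap a\in Q_k\}\cap\bigcup_{m\le n\le k}O_{n,k}.
\]
Then $O_k\cap\Sigma\subseteq U_k$. Each $u\in\Sigma\cap V$ lies in almost
all $O_k$, and each $u\in\Sigma\setminus V$ lies in only finitely many.
By Proposition \ref{attach}, $O_k^+\cap U_k$ is clopen in $X_0$. Hence
\[
 V\cup\bigcup_{k\in\omega}\{k\}\times(O_k^+\cap U_k)
\]
and its complement both satisfy (1)--(3). This is a clopen neighborhood
of $z$ inside $U$.
\end{proof}
\end{proof}

\begin{corollary}
If there is no large regular SP space, then $\cee>\aleph_{\omega_1}$ and
there is an inner model with a measurable cardinal.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{small}. Suppose that there
is no inner model with a measurable cardinal. By the covering lemma of
Dodd and Jensen \cite{DoJe}, every uncountable set of ordinals is
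included in a set of the same size from the core model $K$, and $K$
computes the successors of singular cardinals correctly. The model $K$
satisfies GCH and, by Welch \cite{We}, $\square_\lambda$ for all
$\lambda$. So (H1) and (H2) hold, and Theorem \ref{main} applies.
\end{proof}

Hypotheses (H1) and (H2) also hold in every ccc extension of a model of
GCH in which $\square_\lambda$ holds for all singular $\lambda$. One such
ground model is $L[U]$ \cite{SZ}. After adding measurably many Cohen
reals to it we have $\kappa=\cee$, so there is a 0-dimensional SP space
of cardinality $2^\cee$ with a dense set of isolated points. Thus
countable tightness cannot be dropped from \cite[Theorem 3.7]{DJ}, nor
pseudocompactness from \cite[Theorem 4.2]{DJ}.

Whether ZFC alone yields a large regular SP space remains open. Our
method does not cover the following test case.

\begin{question}
Assume GCH, let $\theta$ be supercompact, and add $\theta^{+\omega+2}$
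Cohen reals. Is there a large regular SP space in the extension?
\end{question}

\end{document}
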